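\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\delay}{\operatorname{delay}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\tinit}{t_{\mathit{init}}}
\newcommand{\tfinal}{t_{\mathit{final}}}
\newcommand{\BTP}[1]{\ensuremath{\mathit{BTP}_{#1}}}
\newcommand{\Lip}[1]{\ensuremath{\mathit{Lip}_{#1}}}
\newcommand{\cl}{\mathcal{C}}

\title{A short proof of the characterization of $k$-sequential weighted automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A weighted automaton (WA) with set semantics maps a word to the weights of all
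its accepting runs. Daviaud, Jecker, Reynier and Villevalois proved that, over
an infinitary finitely generated group, a WA is equivalent to a union of $k$
sequential WA exactly when it has a Lipschitz property of order~$k$, and
exactly when it has a branching twinning property of order~$k$. They also
showed that the union can be computed.

We give a short, self-contained proof of this theorem. The $k$ sequential WA
come from a single subset construction, in which a subset is cut wherever its
weights leave a large gap. The argument needs no induction on $k$, no earlier
determinization theorem and no result on finite-valued automata. It also covers
word transducers, and it decides the twinning property over every infinitary
finitely generated group with a decidable word problem.
\end{abstract}

\section{Introduction}

\paragraph*{Weighted automata.}
Weighted automata~\cite{Sch61} attach a weight to each transition of a finite
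automaton and multiply these weights along runs. Under the \emph{set
semantics}, the value of a word is the set of weights of its accepting runs. A
WA is easiest to evaluate when it is \emph{sequential}, that is, deterministic
on its input. Many WA have no sequential equivalent, and recognizing those that
do is a classical problem~\cite{LS06}.

\paragraph*{Sequential transducers.}
For transducers, whose weights are words, the problem was solved by Choffrut.
His result can be stated as follows (see also~\cite{Berstel,BC02}).

\begin{theorem}[\cite{Choffrut77}]
A function realized by a trimmed transducer $T$ is sequential if and only if it
is Lipschitz for the prefix distance, if and only if $T$ has the twinning
property.
\end{theorem}

\noindent
The first criterion concerns only the function. The second forbids a pattern of
two loops in the machine.

\paragraph*{Multi-sequential weighted automata.}
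Finite unions of sequential transducers were characterized by Choffrut and
Sch\"utzenberger for functions~\cite{CS86}, and by Jecker and Filiot for
relations~\cite{JF18}. The least number of members in such a union is the
\emph{degree of sequentiality}. Daviaud, Jecker, Reynier and Villevalois
determined it by extending both of Choffrut's criteria, in the setting of
infinitary groups of~\cite{FGR15}.

\begin{theorem}[\cite{DJRV17}]\label{thm:main}
For a weighted automaton $W$ over an infinitary finitely generated group and an
integer $k\geq1$, the three conditions below are equivalent:
\begin{enumerate}[$i)$]
\item the relation $\sem{W}$ has the Lipschitz property of order~$k$ $(\Lip{k})$;
\item $W$ has the branching twinning property of order~$k$ $(\BTP{k})$;
\item $\sem{W}$ is computed by a union of $k$ sequential weighted automata.
\end{enumerate}
When they hold, such a union can be effectively constructed from $W$ and $k$.
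\end{theorem}

\paragraph*{Contributions.}
We give a new proof of Theorem~\ref{thm:main}. The difficulty lies in the
implication from $ii)$ to $iii)$. Its proof in~\cite{DJRV17}, the only earlier
one we know of, is an induction on $k$ whose base case is Choffrut's
construction adapted to groups. The induction step imports a computable bound
on the valuedness of $W$ from~\cite{DRT16}, and deduces a bound on the size of
the subsets in the subset construction. A subset containing a large delay is
then split along a loop shared by all of its runs. Counterexamples to the
twinning property for the two parts are glued together to bound their orders,
and the automata obtained by induction are grafted onto the subset
construction.

We replace this by one metric notion. Two runs are in \emph{conflict} if, at
some moment while they are still reading the same input, their weights are more
than a fixed distance $N$ apart. The proof then has three steps.
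\begin{itemize}
\item Under \BTP{k}, no $k+1$ initial runs are pairwise in conflict. This is
the only use of the twinning property. It involves just $k+1$ runs, so $N$ does
not depend on any bound on the size of subsets.
\item In the subset construction, we cut each subset into connected components,
joining two elements when their weights are at distance at most $N$. By the
first step the components have bounded diameter, so there are finitely many of
them up to translation.
\item We give each component one thread for each member of a largest family of
pairwise conflicting runs that start in it. Runs through different components
conflict by construction. Hence a component always has enough threads to supply
its successors.
\end{itemize}

Several ingredients come from earlier work. The two easy implications
(Propositions~\ref{prop:lip} and~\ref{prop:btp}) follow the arguments
of~\cite{DJRV17}, and are included for completeness. The same paper uses
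partition refinement to reduce a pattern to $k$ loops, as we do at the end of
Lemma~\ref{lem:conflict}. Our width is a metric counterpart of its rank, which
satisfies a similar inequality. The subset construction with delays is
classical~\cite{Choffrut77,BC02}, and so is viewing the delay as a function of
the states of a product automaton~\cite{BCPS03}. Jecker and Filiot~\cite{JF18}
also keep some non-determinism in the subset construction, guided by the
strongly connected components of the transducer. Counting values that are
pairwise far apart, and storing bounded differences in the states, is the
method of~\cite{AR13,DRT16} for minimizing registers. Finally, distributing
boundedly many non-deterministic choices among deterministic threads is
familiar for unweighted automata~\cite{Kappes}. The new points are the conflict
relation, the cut into metric components, and the direct construction that they
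allow. The proof of Theorem~\ref{thm:main} below uses no result from these
papers.

\paragraph*{Organization of the paper.}
Section~\ref{sec:def} fixes the notation. Section~\ref{sec:prop} recalls the
two properties, proves $iii)\Rightarrow i)\Rightarrow ii)$, and bounds
conflicts. Section~\ref{sec:main} proves $ii)\Rightarrow iii)$ together with
effectiveness. Sections~\ref{sec:trans} and~\ref{sec:dec} draw consequences for
transducers and for decidability.

\section{Definitions and examples}\label{sec:def}

\paragraph*{Words.}
Throughout, $A$ is a finite alphabet and $\varepsilon$ is the empty word. We
write $\lcp(u,v)$ for the longest common prefix of $u$ and $v$, and put
$\dist(u,v)=|u|+|v|-2|\lcp(u,v)|$.

\paragraph*{Delays and infinitary groups.}
Let $\G$ be a group with unit $\unit$ and a finite set of generators $\Gamma$.
The \emph{size} $|\alpha|$ of $\alpha\in\G$ is the least length of a word over
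$\Gamma\cup\Gamma^{-1}$ that represents it. The balls
$\G_{\leq n}=\{\alpha : |\alpha|\leq n\}$ are finite. We put
$\delay(\alpha,\beta)=\alpha^{-1}\beta$ and
$d(\alpha,\beta)=|\alpha^{-1}\beta|$. The distance $d$ is invariant under left
multiplication. Rearranging factors gives
\begin{equation}\label{eq:shift}
\delay(\alpha,\alpha')=\delay(\beta,\beta')
\quad\Longleftrightarrow\quad
\beta\alpha^{-1}=\beta'\alpha'^{-1}.
\end{equation}
The group is \emph{infinitary} if $\{\alpha^n\beta\gamma^n : n\in\N\}$ is
infinite whenever $\alpha\beta\gamma\neq\beta$. Examples are $(\mathbb{Z},+)$
and the free groups.

In statements about effectiveness, group elements are given as words over
$\Gamma\cup\Gamma^{-1}$, and an algorithm may test two of them for equality in
$\G$. The construction of~\cite{DJRV17} needs the same tests in order to
compare sets of delays.

\paragraph*{Weighted automata.}
A \emph{weighted automaton} over $\G$ is a tuple $W=(Q,\tinit,\tfinal,T)$ of
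finite sets, with $\tinit,\tfinal\subseteq Q\times\G$ and
$T\subseteq Q\times A\times\G\times Q$. We write
$p\xrightarrow{w\mid\alpha}q$ for a run from $p$ to $q$ that reads $w$ and
whose transition weights have product $\alpha$. Empty runs are allowed, and
have weight $\unit$. The relation computed by $W$ is
\[
\sem{W}=\{(w,\gamma\alpha\varphi) :
(p,\gamma)\in\tinit,\ p\xrightarrow{w\mid\alpha}q,\ (q,\varphi)\in\tfinal\}.
\]
Let $M_W$ be the largest size of a weight occurring in $\tinit$, $\tfinal$ or
$T$.

\begin{definition}
An automaton is \emph{sequential} if $|\tinit|=1$ and each state has at most
one outgoing transition on each letter. A relation is \emph{$k$-sequential} if
it is computed by a disjoint union of $k$ sequential automata.
\end{definition}

We keep two conventions of~\cite{DJRV17}. A state of a sequential automaton may
have several final weights. The given automaton $W$ is \emph{trimmed}, meaning
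that every state lies on a run from an initial state to a final state. We also
assume $\sem{W}\neq\varnothing$, since otherwise Theorem~\ref{thm:main} is
trivial.

\begin{example}[\cite{DJRV17}]\label{ex:last}
Take $A=\{a,b\}$ and $\G=(\mathbb{Z},+)$. The automaton $W_0$ has states
$q_a,q_b,q_f$, all initial with weight $0$. Only $q_f$ is final, with weight
$0$. For $x\in A$, the state $q_x$ has a loop of weight $1$ on $x$, a loop of
weight $0$ on the other letter, and a transition of weight $1$ to $q_f$ on $x$.
Thus $W_0$ counts the occurrences of the last letter of its input. This
function is $2$-sequential but not sequential.
\end{example}

\section{Lipschitz and branching twinning properties}\label{sec:prop}

We fix $W=(Q,\tinit,\tfinal,T)$ and $k\geq1$.

\subsection{The Lipschitz property}

\begin{definition}[\cite{DJRV17}]
A relation $R\subseteq A^*\times\G$ satisfies \Lip{k} if there is $L\in\N$ such
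that, for any $(w_0,g_0),\dots,(w_k,g_k)\in R$, some indices $j\neq j'$ satisfy
$d(g_j,g_{j'})\leq L(\dist(w_j,w_{j'})+1)$.
\end{definition}

\begin{proposition}\label{prop:lip}
Every $k$-sequential relation satisfies \Lip{k}.
\end{proposition}

\begin{proof}
Let the relation be computed by a union $V$ of $k$ sequential automata. Among
$k+1$ of its pairs, two, say $(w,g)$ and $(w',g')$, are produced by the same
member of the union. Their runs have the same initial weight and coincide on
$\lcp(w,w')$. What remains of them consists of $\dist(w,w')$ transitions and
two final weights. Hence $d(g,g')\leq M_V(\dist(w,w')+2)$, and $L=2M_V$ works.
\qed
\end{proof}

\subsection{The branching twinning property}

A \emph{pattern} consists, for each $j\in\{0,\dots,k\}$, of a pair
$(q_{0,j},\gamma_j)\in\tinit$ and of runs
\[
q_{i-1,j}\xrightarrow{u_{i,j}\mid\alpha_{i,j}}q_{i,j}
\xrightarrow{v_{i,j}\mid\beta_{i,j}}q_{i,j}
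\qquad(1\leq i\leq k),
\]
on possibly empty words. Put $x_{i,j}=\gamma_j\alpha_{1,j}\cdots\alpha_{i,j}$.
An index $i\in\{1,\dots,k\}$ \emph{distinguishes} $j$ and $j'$ if
\begin{enumerate}[(a)]
\item $u_{i',j}=u_{i',j'}$ and $v_{i',j}=v_{i',j'}$ for all $1\leq i'\leq i$, and
\item $\delay(x_{i,j},x_{i,j'})\neq
\delay(x_{i,j}\beta_{i,j},\,x_{i,j'}\beta_{i,j'})$.
\end{enumerate}

\begin{definition}[\cite{DJRV17}]
The automaton $W$ satisfies \BTP{k} if every pattern has two indices $j\neq j'$
that no $i$ distinguishes.
\end{definition}

\begin{proposition}\label{prop:btp}
If $\G$ is infinitary and $\sem{W}$ satisfies \Lip{k}, then $W$ satisfies
\BTP{k}.
\end{proposition}

\begin{proof}
Suppose that some pattern distinguishes all pairs, and let $L\in\N$. As $W$ is
trimmed, some word $z_j$ leads from $q_{k,j}$ to a final state. Let $\zeta_j$
be the weight of such a run, final weight included. For all
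$n_1,\dots,n_k\in\N$, the relation $\sem{W}$ contains the pairs $(w_j,g_j)$
given by
\[
w_j=u_{1,j}v_{1,j}^{n_1}\cdots u_{k,j}v_{k,j}^{n_k}z_j,
\qquad
g_j=\gamma_j\alpha_{1,j}\beta_{1,j}^{n_1}\cdots
\alpha_{k,j}\beta_{k,j}^{n_k}\zeta_j .
\]

Consider $j\neq j'$ and the least $i$ that distinguishes them. At smaller
indices (a) holds, so (b) fails. The first $i-1$ loops therefore leave the
delay unchanged however often they are taken, and the delay on entering the
$i$-th loop is $\delta=\delay(x_{i,j},x_{i,j'})$. It follows that
\[
\delay(g_j,g_{j'})=y_j^{-1}\,\delta_{n_i}\,y_{j'},
\qquad\text{where }\delta_n=\beta_{i,j}^{-n}\,\delta\,\beta_{i,j'}^{n}
\]
and $y_j$ is the part of the product $g_j$ that follows $\beta_{i,j}^{n_i}$.
The elements $y_j$ and $y_{j'}$ depend only on $n_{i+1},\dots,n_k$. By (a), so
does $\dist(w_j,w_{j'})$.

By (b) we have $\delta_1\neq\delta_0$. Since $\G$ is infinitary, the sequence
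$(\delta_n)$ takes infinitely many values. Each term determines the next, so no
value is repeated, and $|\delta_n|\to\infty$ because balls are finite. Thus,
once $n_{i+1},\dots,n_k$ are fixed, every large enough $n_i$ gives
\[
d(g_j,g_{j'})\geq|\delta_{n_i}|-|y_j|-|y_{j'}|>L(\dist(w_j,w_{j'})+1),
\]
whatever $n_1,\dots,n_{i-1}$ are. Choosing $n_k,n_{k-1},\dots,n_1$ in this
order, we obtain the inequality for all pairs at once. As $L$ was arbitrary,
\Lip{k} fails. \qed
\end{proof}

\subsection{From the twinning property to a bound on conflicts}

A \emph{configuration} is a pair $(q,g)\in Q\times\G$, and $g$ is its
\emph{weight}. A \emph{computation} consists of an input word $a_1\cdots a_n$,
with $n\geq0$, and of configurations $(q_0,g_0),\dots,(q_n,g_n)$ such that
$(q_{t-1},a_t,g_{t-1}^{-1}g_t,q_t)\in T$ for $1\leq t\leq n$. It is a
computation \emph{from} a set $S$ if $(q_0,g_0)\in S$. We call $g_t$ its weight
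at time $t$. Let
\[
N=2M_W|Q|^{k+1}.
\]

\begin{definition}
Two computations, on words $w$ and $w'$, \emph{conflict} if at some time
$t\leq|\lcp(w,w')|$ their weights are at distance greater than $N$. The
\emph{width} of a set $S$ of configurations is the supremum of the sizes of the
finite families of pairwise conflicting computations from $S$.
\end{definition}

\noindent
A non-empty set has width at least $1$. Multiplying all the weights of a set on
the left by the same element does not change its width.

\begin{lemma}\label{lem:conflict}
If $W$ satisfies \BTP{k}, then $\width(\tinit)\leq k$.
\end{lemma}

\begin{proof}
Suppose that $k+1$ computations from $\tinit$, on words $w_0,\dots,w_k$,
conflict pairwise. Let $(q_j(t),g_j(t))$ be the configuration of the $j$-th one
at time $t$, with the convention that it stays in its last configuration after
time $|w_j|$. For $s\leq t$, let $w_j[s,t]$ be the possibly empty word that it
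reads between times $s$ and $t$. Then $W$ has a run from $q_j(s)$ to $q_j(t)$
on $w_j[s,t]$, of weight $g_j(s)^{-1}g_j(t)$.

Call a pair of times $s<t$ a \emph{repetition} if $q_j(s)=q_j(t)$ for all $j$.
Its \emph{end} is $t$, and its \emph{shift} on $j$ is $g_j(t)g_j(s)^{-1}$. It
\emph{separates} $j$ and $j'$ if its shifts on $j$ and $j'$ differ.

\smallskip
\emph{Any $j\neq j'$ are separated by a repetition whose end is at most
$\ell=|\lcp(w_j,w_{j'})|$.}
Suppose not, and put $\delta(t)=\delay(g_j(t),g_{j'}(t))$ for $t\leq\ell$.
By~\eqref{eq:shift}, $\delta(t)$ is determined by the tuple
$(q_0(t),\dots,q_k(t))$, so it takes at most $|Q|^{k+1}$ values. Now
$|\delta(0)|\leq2M_W$ and $|\delta(t+1)|\leq|\delta(t)|+2M_W$. The running
maximum of $|\delta(t)|$ thus increases fewer than $|Q|^{k+1}$ times, each time
by at most $2M_W$. Hence $|\delta(t)|\leq N$ for all $t\leq\ell$, which
contradicts the conflict.

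\smallskip
We now choose repetitions $(s_1,t_1),(s_2,t_2),\dots$ greedily. As long as some
pairs are not separated by the repetitions already chosen, we take a repetition
with least end among those that separate one of these pairs. Then
$t_1\leq t_2\leq\cdots$. Moreover, if $j$ and $j'$ are first separated at step
$i$, then $t_i\leq|\lcp(w_j,w_{j'})|$ by the claim. Group the indices
$0,\dots,k$ according to their shifts in the repetitions chosen so far. Each
step strictly refines this partition, so there are at most $k$ steps. Repeating
the last choice, we may assume that there are exactly $k$.

Put $t_0=0$. The computations provide a pattern with
\[
\gamma_j=g_j(0),\quad q_{i,j}=q_j(t_i),\quad
u_{i,j}=w_j[t_{i-1},t_i],\quad v_{i,j}=w_j[s_i,t_i].
\]
The intervals $[s_i,t_i]$ may overlap, which the definition of a pattern does
not forbid. We have $x_{i,j}=g_j(t_i)$ and
$\beta_{i,j}=g_j(s_i)^{-1}g_j(t_i)$. Therefore
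$x_{i,j}\beta_{i,j}x_{i,j}^{-1}=g_j(t_i)g_j(s_i)^{-1}$ is the shift of the
$i$-th repetition on $j$.

Let $j\neq j'$ be first separated at step $i$. The words in (a) are all read by
time $t_i\leq|\lcp(w_j,w_{j'})|$, so (a) holds. The two shifts differ, so (b)
holds by~\eqref{eq:shift}. Thus the pattern distinguishes all pairs, and
\BTP{k} fails. \qed
\end{proof}

\section{Constructing the $k$ sequential automata}\label{sec:main}

The next proposition completes the proof of Theorem~\ref{thm:main}. It does not
require $\G$ to be infinitary.

\begin{proposition}\label{prop:main}
If $W$ satisfies \BTP{k}, then $\sem{W}$ is $k$-sequential, and $k$ sequential
automata computing it can be effectively constructed.
\end{proposition}

Let $S$ be a finite set of configurations. For $a\in A$ and $h\in\G$, put
\begin{align*}
Sa&=\{(q,g\alpha) : (p,g)\in S,\ (p,a,\alpha,q)\in T\},\\
hS&=\{(q,hg) : (q,g)\in S\}.
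\end{align*}
Join two elements of $S$ by an edge if their weights are at distance at most
$N$. Let $\comp(S)$ be the set of connected components of this graph, which is
empty if $S$ is. For every non-empty finite set $D$ of configurations, let
$h_D$ be one of its weights, say the first in a fixed enumeration of $\G$, and
put $\overline{D}=h_D^{-1}D$.

Let $\cl$ be the least family that contains $\tinit$ and that contains
$\overline{D}$ whenever $C\in\cl$, $a\in A$ and $D\in\comp(Ca)$. An
\emph{allocation} is a map $r:\cl\to\{1,\dots,k\}$ such that
\begin{equation}\label{eq:alloc}
\sum_{D\in\comp(Ca)}r(\overline{D})\ \leq\ r(C)
\qquad\text{for all }C\in\cl\text{ and }a\in A.
\end{equation}
We think of $r(C)$ as the number of threads that follow $C$.

\begin{lemma}\label{lem:finite}
If $\width(\tinit)\leq k$, then $\width$ is an allocation, and every member of
$\cl$ other than $\tinit$ is a subset of $Q\times\G_{\leq(2k-1)N}$. In
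particular, $\cl$ is finite.
\end{lemma}

\begin{proof}
Let $C\in\cl$ and $a\in A$. For each $D\in\comp(Ca)$, take a finite family of
pairwise conflicting computations from $D$. Prefix each computation with a step
on $a$ from a configuration of $C$. Two computations from the same component
still conflict, one time unit later. Two computations from different components
conflict at time $1$. Since $\width(\overline{D})=\width(D)$, the width
satisfies~\eqref{eq:alloc}. By induction on the construction of $\cl$, every
member has width between $1$ and $k$. So the width is an allocation.

Now let $C\in\cl$ be different from $\tinit$. It is connected and contains a
configuration of weight $\unit$. Suppose that a shortest path between two of
its elements has at least $2k$ edges, and begins with $c_0,c_1,\dots,c_{2k}$.
Then no two of $c_0,c_2,\dots,c_{2k}$ are adjacent. Viewed as computations on
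$\varepsilon$, these $k+1$ configurations conflict pairwise, contrary to
$\width(C)\leq k$. Hence any two weights of $C$ are at distance at most
$(2k-1)N$, and one of them is $\unit$. \qed
\end{proof}

\begin{lemma}\label{lem:threads}
If $\cl$ is finite and has an allocation $r$, then $\sem{W}$ is $k$-sequential.
\end{lemma}

\begin{proof}
For a finite set $S$ of configurations, let $\sem{S}(w)$ be the set of outputs
of the automaton $(Q,S,\tfinal,T)$ on $w$. From the definitions,
\begin{equation}\label{eq:sem}
\sem{C}(aw)=\sem{Ca}(w)=\bigcup_{D\in\comp(Ca)}h_D\,\sem{\overline{D}}(w).
\end{equation}

We build an automaton whose states are the pairs $(C,i)$ with $C\in\cl$ and
$1\leq i\leq r(C)$. The final weights of $(C,i)$ are the elements of the finite
set $\sem{C}(\varepsilon)$. For each $C$ and $a$, list the pairs $(D,i')$ with
$D\in\comp(Ca)$ and $1\leq i'\leq r(\overline{D})$. By~\eqref{eq:alloc}, the
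list has at most $r(C)$ entries. If $(D,i')$ is the $i$-th entry, add the
transition
\[
(C,i)\xrightarrow{a\mid h_D}(\overline{D},i').
\]
Each state has at most one outgoing transition on each letter. Taking $(C,i)$
as the initial state, with weight $\unit$, thus gives a sequential automaton
$V_{C,i}$. Write $\sem{V_{C,i}}(w)$ for its set of outputs on $w$. We show by
induction on $|w|$ that, for all $C\in\cl$,
\[
\bigcup_{i\leq r(C)}\sem{V_{C,i}}(w)=\sem{C}(w).
\]
For $w=\varepsilon$, this holds because $r(C)\geq1$. For a word $aw$, the
transitions on $a$ that leave the states $(C,i)$ correspond exactly to the
entries of the list. Therefore
\begin{align*}
\bigcup_{i\leq r(C)}\sem{V_{C,i}}(aw)
&=\bigcup_{D\in\comp(Ca)}\ \bigcup_{i'\leq r(\overline{D})}
h_D\,\sem{V_{\overline{D},i'}}(w)\\
&=\bigcup_{D\in\comp(Ca)}h_D\,\sem{\overline{D}}(w)
\ =\ \sem{C}(aw),
\end{align*}
by the induction hypothesis and~\eqref{eq:sem}. Taking $C=\tinit$ shows that
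$W$ is equivalent to a union of $r(\tinit)\leq k$ sequential automata. If there
are fewer than $k$, we add copies of one of them. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:main}]
Lemmas~\ref{lem:conflict}, \ref{lem:finite} and~\ref{lem:threads} show that
$\sem{W}$ is $k$-sequential. It remains to check effectiveness. Sizes and
distances are computed by enumerating words over $\Gamma\cup\Gamma^{-1}$ and
testing equalities. We can therefore compute $N$ and the components of any
finite set, and hence the finite family $\cl$, by saturation. There is no need
to compute the width, because Lemma~\ref{lem:threads} accepts any allocation.
One exists, and we find one by trying all maps from $\cl$ to $\{1,\dots,k\}$.
The automata of Lemma~\ref{lem:threads} are then given explicitly. \qed
\end{proof}

\begin{example}
For the automaton $W_0$ of Example~\ref{ex:last} and $k=2$, we have $N=54$. The
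set of reached configurations stays connected while the numbers of $a$'s and of
$b$'s differ by at most $54$. When the difference first reaches $55$, the set
breaks into a component containing $q_a$ and a component containing $q_b$, and
these never break again. An allocation gives two threads to the sets containing
both $q_a$ and $q_b$, and one thread to the others.
\end{example}

\section{The case of transducers}\label{sec:trans}

A transducer is a WA with weights in a free monoid $B^*$. We view it as a WA
over the free group generated by $B$, where $d$ agrees with $\dist$ on $B^*$.
In~\cite{DJRV17}, a separate construction on cost register automata removes the
inverse letters from the resulting sequential machines. Here it suffices to
choose $h_D$ differently.

\begin{theorem}[\cite{DJRV17}]
For a transducer, conditions $i)$ and $ii)$ of Theorem~\ref{thm:main} are
equivalent to being realized by a union of $k$ sequential transducers with all
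weights in $B^*$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we only have to build such a union under \BTP{k}. In
Section~\ref{sec:main}, let $h_D$ be the longest common prefix of the weights
of $D$. By induction, all members of $\cl$ lie in $Q\times B^*$. So all weights
of the automata $V_{C,i}$ lie in $B^*$.

The choice of $h_D$ mattered only in Lemma~\ref{lem:finite}, to pass from a
bound on distances to a bound on sizes. With the new choice, the weights of
$\overline{D}$ have no non-empty common prefix. For every weight $x$ of
$\overline{D}$ there is thus a weight $y$ of $\overline{D}$ with
$\lcp(x,y)=\varepsilon$. Then $|x|\leq\dist(x,y)\leq(2k-1)N$, as required. \qed
\end{proof}

\section{Decidability of \BTP{k}}\label{sec:dec}

The property \BTP{k} is shown decidable in~\cite{DJRV17} for computable
commutative groups and for transducers. Our construction gives a decision
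procedure that does not need commutativity.

\begin{theorem}
Let $\G$ be an infinitary finitely generated group with a decidable word
problem. Given $W$ and $k$, one can decide whether $W$ satisfies \BTP{k}, and
hence whether its degree of sequentiality is at most $k$.
\end{theorem}

\begin{proof}
Compute $\cl$ by saturation, and reject as soon as a member other than $\tinit$
is not a subset of $Q\times\G_{\leq(2k-1)N}$. This terminates. If no rejection
has occurred, accept exactly when $\cl$ has an allocation. If $W$ satisfies
\BTP{k}, the procedure accepts by Lemmas~\ref{lem:conflict}
and~\ref{lem:finite}. If it accepts, then $\sem{W}$ is $k$-sequential by
Lemma~\ref{lem:threads}, and $W$ satisfies \BTP{k} by Theorem~\ref{thm:main}.
\qed
\end{proof}

\section{Conclusion}

The construction of a $k$-sequential automaton needs only one consequence of
the branching twinning property: no $k+1$ initial computations conflict
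pairwise. This single bound limits both the diameter of the components, which
makes the state space finite, and the number of threads needed to follow them.
We have not tried to optimize the size of the resulting automata. For
$(\mathbb{Z},+)$ and for transducers, the polynomial-space decision procedures
of~\cite{DJRV17} remain preferable to the one above.

\end{document}
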